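\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\abs}[1]{\lvert#1\rvert}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}
\newtheorem*{t3}{Theorem 3}

\begin{document}

\title[The Davies--Simon Estimate]
{A Determinant Proof of the Davies--Simon Estimate for Non-normal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Davies and Simon that
$\cot(\frac{\pi}{4n})$ is the best constant in the bound
$\|(z-A)^{-1}\|\le c\,\dist(z,\spec(A))^{-1}$ for $n\times n$ matrices $A$
and $|z|\ge\|A\|$. Both the bound and its optimality come from taking the
determinant of $(T^*+is)(T+is)$.
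\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The purpose of this note is to derive a sharp resolvent bound of Davies and
Simon \cite{DS} from a one-line matrix identity. We first recall the problem.
All matrices are complex, and $\|\cdot\|$ is the Euclidean norm or the
associated operator norm.

For a normal matrix $A$, the norm of $(z-A)^{-1}$ is the reciprocal of
$\dist(z,\spec(A))$, so an approximate eigenvector locates an eigenvalue. For
an $n\times n$ Jordan block, the resolvent instead grows like the $n$th power
of that reciprocal. While studying the zeros of random orthogonal polynomials
on the unit circle, Davies and Simon found that the first power suffices as
soon as $\abs{z}\ge\|A\|$, and they determined the best constant.

\begin{t1}[Davies--Simon] Fix $n\ge1$. As $A$ runs over the $n\times n$
matrices and $z$ over the points outside $\spec(A)$ with $\abs{z}\ge\|A\|$,
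\begin{equation}\label{1.1}
\sup\,\dist(z,\spec(A))\,\|(z-A)^{-1}\|=\cot\biggl(\frac{\pi}{4n}\biggr).
\end{equation}
\end{t1}

The proofs we know of all pass through the $n\times n$ matrix
\begin{equation}\label{1.2}
(M_n)_{k\ell}=\begin{cases}2&\text{if }k<\ell,\\ 1&\text{if }k=\ell,\\
0&\text{if }k>\ell.\end{cases}
\end{equation}
In \cite{DS}, $A$ is put in triangular form, and a positivity argument shows
that the resolvent is dominated entry by entry by a multiple of $M_n$. The norm
of $M_n$ is then found by exhibiting the eigenvectors of an associated Hankel
matrix, or a suitable Blaschke product. Optimality is obtained from Toeplitz
matrices with bounded analytic symbols. Szehr \cite{Sz} reaches $M_n$ through
the model operator in the Malmquist--Walsh basis, and computes its norm by
evaluating a characteristic determinant. His method yields much more and is
developed further in \cite{SZ,Fou}. There is also a quick argument with
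Blaschke factors \cite[Subsection~6A]{DS}, related to work of Nikolski
\cite{Nik}, but it does not give the sharp constant.

Our proof of the upper bound has no triangular form, no entrywise estimate, and
no special matrix whose norm must be computed. It starts from the identity
\begin{equation}\label{1.3}
(T^*+is)(T+is)=T^*T-s^2+is\,(T+T^*),\qquad s\in\mathbb{R},
\end{equation}
valid for every square matrix $T$. The determinant of the left side depends
only on the eigenvalues of $T$, while the Hermitian part of the right side is
singular when $s$ is a singular value of $T$. We draw two consequences.

\begin{t2} Let $T$ be an $n\times n$ matrix with $T+T^*$ positive definite.
Let $\tau_1,\dots,\tau_n$ be its eigenvalues, with algebraic multiplicity, and
let $\sigma=\|T^{-1}\|^{-1}$ be its least singular value. Then
\begin{equation}\label{1.4}
\sum_{j=1}^n\arctan\frac{\sigma}{\abs{\tau_j}}\ge\frac{\pi}{4}.
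\end{equation}
\end{t2}

\begin{t3} The number $\cot(\pi/4n)$ is a singular value of $M_n$.
\end{t3}

\begin{proof}[Proof that Theorems~2 and 3 $\Rightarrow$ Theorem~1]
The hypotheses exclude $z=0$, and the product in \eqref{1.1} is unchanged when
$(A,z)$ is replaced by $(A/z,1)$. So let $z=1$ and $\|A\|\le1$. The matrix
$T=1-A$ is invertible, and hence
\[
T+T^*=T^*T+(1-A^*A)>0 .
\]
Each $\abs{\tau_j}$ is at least $d=\dist(1,\spec(A))$, so \eqref{1.4} gives
$n\arctan(\sigma/d)\ge\pi/4$. This says that
$d\,\|(1-A)^{-1}\|=d/\sigma\le\cot(\pi/4n)$.

For the reverse inequality, take $A=tM_n(1+tM_n)^{-1}$ with $t>0$. Every entry
of $M_n+M_n^*$ is $2$, so $M_n+M_n^*\ge0$. Thus $\|tM_nx\|\le\|(1+tM_n)x\|$
for all $x$, that is, $\|A\|\le1$. The only eigenvalue of
$1-A=(1+tM_n)^{-1}$ is $(1+t)^{-1}$, so
\[
\dist(1,\spec(A))\,\|(1-A)^{-1}\|=\frac{\|1+tM_n\|}{1+t}.
\]
As $t\to\infty$ this tends to $\|M_n\|$, which is at least $\cot(\pi/4n)$ by
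Theorem~3.
\end{proof}

Two ingredients here come from \cite{DS}: the extremal matrix $M_n$, and the
observation that the hypothesis matters only through the positivity of a real
part. The comparison of arguments in Section~\ref{s2} is an instance of a
classical fact about sectorial matrices \cite{HS,FJ}, which we prove directly
in the case needed. We have not found \eqref{1.4}, or this use of \eqref{1.3},
in the literature.

Theorem~2 is proved in Section~\ref{s2} and Theorem~3 in Section~\ref{s3}.
Beyond basic linear algebra, we use only that the ordered eigenvalues of a
Hermitian matrix depend continuously on the matrix \cite[Chapter~III]{Bh}.
Section~\ref{s4} contains remarks that are not needed for Theorem~1.

\section{The Angle Inequality}\label{s2}

In this section we prove Theorem~2. Put $H=T+T^*>0$. Applying $T$ to a unit
eigenvector shows that $\Real\tau_j>0$ and $\abs{\tau_j}\ge\sigma$. For
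$0\le s\le\sigma$, let
\begin{equation}\label{2.1}
w_j(s)=(\bar\tau_j+is)(\tau_j+is)=\abs{\tau_j}^2-s^2+2is\Real\tau_j,
\end{equation}
and let $g_1(s)\le\dots\le g_n(s)$ be the eigenvalues of the Hermitian matrix
\[
G(s)=H^{-1/2}(T^*T-s^2)H^{-1/2}.
\]
Since $\sigma^2$ is the least eigenvalue of $T^*T$,
\begin{equation}\label{2.2}
g_j(s)\ge0,\qquad g_j(0)>0,\qquad g_1(\sigma)=0 .
\end{equation}
Thus the numbers $w_j(s)$ and $g_j(s)+is$ are all nonzero and lie in the closed
first quadrant. We take their arguments in $[0,\pi/2]$. These arguments are
continuous in $s$ and vanish at $s=0$.

\begin{proposition}\label{P2.1} For $0\le s\le\sigma$,
\begin{equation}\label{2.3}
\sum_{j=1}^n\arg w_j(s)=\sum_{j=1}^n\arg(g_j(s)+is).
\end{equation}
\end{proposition}

\begin{proof} The right side of \eqref{1.3} is $H^{1/2}(G(s)+is)H^{1/2}$.
Taking determinants,
\[
\prod_{j=1}^n w_j(s)=\det(H)\prod_{j=1}^n(g_j(s)+is).
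\]
Since $\det(H)>0$, the two sides of \eqref{2.3} differ by an integer multiple
of $2\pi$. The difference is continuous in $s$ and is zero at $s=0$, so it is
always zero.
\end{proof}

\begin{proof}[Proof of Theorem~2] Take $s=\sigma$ in \eqref{2.3}. On the right,
the first term is $\arg(i\sigma)=\pi/2$ and the others are nonnegative. On the
left, \eqref{2.1} shows that $w_j(\sigma)$ has the same nonnegative real part
as $(\abs{\tau_j}+i\sigma)^2$, and no larger an imaginary part. Therefore
\[
\frac{\pi}{2}\le\sum_{j=1}^n\arg w_j(\sigma)
\le\sum_{j=1}^n 2\arctan\frac{\sigma}{\abs{\tau_j}}. \qedhere
\]
\end{proof}

\section{A Singular Value of $M_n$}\label{s3}

The same identity settles optimality, because $M_n+M_n^*$ has rank one.

\begin{proof}[Proof of Theorem~3] For real $s$, the polynomial
\[
p(\zeta)=\det\bigl(M_n^*M_n-s^2+\zeta(M_n+M_n^*)\bigr)
\]
has real coefficients. Its degree is at most one, since subtracting the first
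row from the others removes $\zeta$ from them. Hence $p(0)=\Real p(is)$. By
\eqref{1.3} with $T=M_n$, we have $p(is)=(1+is)^{2n}$, so
\begin{equation}\label{3.1}
\det(M_n^*M_n-s^2)=\Real\,(1+is)^{2n}.
\end{equation}
For $s=\cot(\pi/4n)$, the argument of $1+is$ is $\frac{\pi}{2}-\frac{\pi}{4n}$.
Then $(1+is)^{2n}$ is purely imaginary, and \eqref{3.1} vanishes.
\end{proof}

This completes the proof of Theorem~1.

\section{Remarks and Extensions}\label{s4}

\subsection*{A. Points outside the numerical range}

Applying Theorem~2 to $T+\varepsilon$ and letting $\varepsilon\downarrow0$
extends \eqref{1.4} to every invertible $T$ with $T+T^*\ge0$. Suppose that
$z\notin\spec(A)$ is not an interior point of the numerical range of $A$. That
set is convex, so $T=e^{i\theta}(z-A)$ has $T+T^*\ge0$ for some real $\theta$.
If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $A$, we obtain
\begin{equation}\label{4.1}
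\sum_{j=1}^n\arctan\frac{1}{\abs{z-\lambda_j}\,\|(z-A)^{-1}\|}\ge\frac{\pi}{4}.
\end{equation}
Replacing each $\abs{z-\lambda_j}$ by $\dist(z,\spec(A))$ recovers the
numerical range form of the theorem, \cite[Theorem~6.3]{DS}.

\subsection*{B. Unequal distances}

In the class of Subsection~A, \eqref{1.4} is sharp for every prescribed list
of moduli $\abs{\tau_j}=1/a_j$. Indeed, let $B$ be upper triangular with
$B_{kk}=a_k>0$ and $B_{k\ell}=2\sqrt{a_ka_\ell}$ for $k<\ell$. Then $B+B^*$ is
nonnegative and of rank one, and the argument of Section~\ref{s3} gives
\[
\det(B^*B-s^2)=\Real\prod_{j=1}^n(a_j+is)^2 .
\]
This vanishes at the unique $s_0>0$ with $\sum_j\arctan(a_j/s_0)=\pi/4$, so
$\|B\|\ge s_0$. The matrix $T=B^{-1}$ has $T+T^*=T^*(B+B^*)T\ge0$ and
$\sigma\le1/s_0$. The sum in \eqref{1.4} is therefore at most $\pi/4$, and so
equal to it.

\subsection*{C. Phases of sectorial matrices}

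A matrix whose numerical range omits $0$ is congruent to a diagonal unitary
matrix, and the arguments of the diagonal entries are called its phases. With
consistent choices of branch, the phases majorize the arguments of the
eigenvalues; in particular, the two sums agree. This is implicit in Horn and
Steinberg \cite{HS} and explicit in Furtado and Johnson \cite{FJ}; see
\cite[Section~2]{WCKQ} for an account. Proposition~\ref{P2.1} is that equality
of sums for the Cayley transform $(T+is)(T-is)^{-1}$, which by \eqref{1.3} is
congruent to $G(s)+is$. The rank one step in Section~\ref{s3} is likewise a
standard device from the theory of perturbation determinants \cite{GK}.

\end{document}
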